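\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{qstn}[thm]{Question}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[The entropic dimensional Brunn--Minkowski inequality]{The entropic dimensional Brunn--Minkowski inequality for all even log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu$ be an even log-concave probability measure on $\R^n$, and let $X_0,X_1$ have even log-concave densities with respect to $\nu$. We prove that there is a coupling $(X_0,X_1)$ such that
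\[
e^{-\frac1nD((1-t)X_0+tX_1\Vert\nu)}\ge(1-t)e^{-\frac1nD(X_0\Vert\nu)}+te^{-\frac1nD(X_1\Vert\nu)}
\]
for all $t\in[0,1]$. Aishwarya and Li proved this for the Gaussian measure. In fact, only the vector with the larger relative entropy has to satisfy the hypotheses, and the other one may be arbitrary. Consequently, the dimensional Brunn--Minkowski inequality for $\nu$ holds between a symmetric convex body and any compact set of larger measure, and there is a corresponding Borell--Brascamp--Lieb inequality. The proof combines Kantorovich duality with a recent matrix estimate of Liu, Lu, Sun, and Yang.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Throughout, $\nu$ is a log-concave probability measure on $\R^n$, that is, $\mathrm{d}\nu=e^{-V}\dd x$ with $V:\R^n\to\R\cup\{\infty\}$ convex. For even $\nu$, the \emph{dimensional Brunn--Minkowski inequality} asserts that
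\begin{equation}\label{eq:dimBM}
\nu((1-t)K_0+tK_1)^{\frac1n}\ge(1-t)\nu(K_0)^{\frac1n}+t\nu(K_1)^{\frac1n}
\end{equation}
for origin-symmetric convex bodies $K_0,K_1$ and $t\in[0,1]$. It grew out of a question of Gardner and Zvavitch \cite{GZ}. Eskenazis and Moschidis \cite{EM} proved it for the standard Gaussian measure $\gamma$, and Cordero-Erausquin and Rotem \cite{CR} for rotationally invariant $\nu$. By \cite{LMNZ}, the general case follows from the log-Brunn--Minkowski inequality, a proof of which is given in the recent preprint \cite{OAI}.

We study a stronger statement, about random vectors instead of sets.

\begin{notation}
If the distribution of $X$ has density $f$ with respect to $\nu$, we write $D(X\Vert\nu)=\int f\log f\dd\nu$. If there is no density, $D(X\Vert\nu)=\infty$. A \emph{coupling} of $X_0$ and $X_1$ is a joint distribution with these marginals. Once a coupling is chosen, $X_t$ stands for $(1-t)X_0+tX_1$.
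\end{notation}

A random vector taking values in a Borel set $K$ satisfies $e^{-D(X\Vert\nu)}\le\nu(K)$, with equality when its distribution is the normalised restriction $\nu_K$. Hence, as observed by Aishwarya and Rotem \cite{AR}, inequality \eqref{eq:dimBM} follows if $\nu_{K_0}$ and $\nu_{K_1}$ can be coupled so that
\begin{equation}\label{eq:ent}
e^{-\frac1nD(X_t\Vert\nu)}\ge(1-t)e^{-\frac1nD(X_0\Vert\nu)}+te^{-\frac1nD(X_1\Vert\nu)}.
\end{equation}
For $\nu=\gamma$, Aishwarya and Li \cite{AL} constructed such a coupling for any two vectors with even log-concave densities relative to $\gamma$. Their argument rests on Caffarelli's contraction theorem and the Gaussian Poincar\'e inequality, and it leaves the following question open.

\begin{qstn}\label{q:main}
Does the theorem of Aishwarya and Li hold for every even log-concave reference measure?
\end{qstn}

Our first main result is a positive answer.

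\begin{thm}\label{thm:even}
Let $\nu$ be even, and let $X_0,X_1$ have even log-concave densities with respect to $\nu$. Then there is a coupling for which \eqref{eq:ent} holds for all $t\in[0,1]$. If $V$ is strictly convex on $\{V<\infty\}$, then for this coupling equality holds at some $t\in(0,1)$ if and only if $X_0$ and $X_1$ are identically distributed.
\end{thm}

We prove more. The vector with the smaller relative entropy needs no hypothesis, and for the other one symmetry can be replaced by a centring condition.

\begin{definition}
A log-concave function $f$ is \emph{balanced} for $\nu$ if $\int f(x+a)\dd\nu(x)\le\int f\dd\nu$ for every $a\in\R^n$.
\end{definition}

By Pr\'ekopa's theorem \cite{Pre}, the left-hand side is a log-concave function of $a$. So $f$ is balanced whenever $f$ and $\nu$ are even. For $\nu=\gamma$ the condition says that $\int xf\dd\gamma=0$.

\begin{notation}
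For $t\in(0,1)$ and $s\in[0,1]$, let $d(s\Vert t)=s\log\frac st+(1-s)\log\frac{1-s}{1-t}$. For real $a,b$ we have
\begin{equation}\label{eq:binary}
\log\left((1-t)e^a+te^b\right)=\max_{0\le s\le1}\left[(1-s)a+sb-d(s\Vert t)\right].
\end{equation}
The maximum is attained at $s=te^b/((1-t)e^a+te^b)$, which lies in $(0,t]$ exactly when $b\le a$.
\end{notation}

\begin{thm}\label{thm:main}
Let $\nu$ be a log-concave probability measure, not necessarily even. Let $X_1$ have a balanced log-concave density with respect to $\nu$, and let $X_0$ be any random vector with $D(X_0\Vert\nu)<\infty$. Then there is a coupling such that, for all $t\in(0,1)$ and $s\in[0,t]$,
\begin{equation}\label{eq:linear}
D(X_t\Vert\nu)\le(1-s)D(X_0\Vert\nu)+sD(X_1\Vert\nu)+n\,d(s\Vert t)-\Delta_t,
\end{equation}
where $\Delta_t=\E\left[(1-t)V(X_0)+tV(X_1)-V(X_t)\right]\ge0$. In particular, if $D(X_0\Vert\nu)\le D(X_1\Vert\nu)$, then \eqref{eq:ent} holds for all $t\in[0,1]$, even with its right-hand side multiplied by $e^{\Delta_t/n}$.
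\end{thm}

\begin{rem}
Restricting an even $\nu$ to two small concentric balls shows that the exponent $\frac1n$ cannot be increased. Neither hypothesis on $X_1$ can be dropped. Let $\nu=\gamma$, let $X_0$ be a standard Gaussian vector $Z$, and let $X_1$ be distributed either as $Z+a$ or as $Z\pm a$ with an independent fair sign. The first choice is log-concave relative to $\gamma$, and the second is even. Under every coupling $(\E|X_t|^2)^{1/2}\ge t|a|-\sqrt n$. So for $t\in(0,1)$ the left-hand side of \eqref{eq:ent} tends to $0$ as $|a|\to\infty$, while the right-hand side is at least $1-t$.
\end{rem}

The coupling does not depend on $\nu$. It comes from an inequality for the differential entropy $h(X)=-\int\rho\log\rho\dd x$, where $\rho$ is the Lebesgue density of $X$. Call $X$ \emph{centred} if $\E|X|<\infty$ and $\E X=0$. For centred $X_0,X_1$ and convex $A,B:\R^n\to\R\cup\{\infty\}$, put
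\begin{equation}\label{eq:delta}
\delta_{A,B}=h(X_1)-\E A(X_0)-\E B(X_1)-\log\int e^{-A-B}\dd x.
\end{equation}

\begin{thm}\label{thm:leb}
Let $X_0,X_1$ be centred random vectors with finite differential entropies. Let $\delta$ be the supremum of $\delta_{A,B}$ over all convex $A,B$ for which every term in \eqref{eq:delta} is finite. Then $\delta$ is finite, and there is a coupling such that, for all $t\in(0,1)$ and $s\in[0,t]$,
\begin{equation}\label{eq:leb}
h(X_t)\ge(1-s)h(X_0)+sh(X_1)-n\,d(s\Vert t)+(t-s)\delta.
\end{equation}
\end{thm}

Without its last term, \eqref{eq:leb} is the usual entropic Brunn--Minkowski inequality. The last term measures how far $X_1$ is from fitting inside $X_0$. For instance, if $X_i$ is uniform on a convex body $K_i$ with centroid at the origin, then $\delta\ge\log(|K_1|/|K_0\cap K_1|)$. Thus \eqref{eq:leb} is related to Dar's conjecture \cite{Dar}, which Liu, Lu, Sun, and Yang \cite{LLSY} recently proved in the form
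\[
|K_0+K_1|^{\frac1n}\ge|K_0\cap K_1|^{\frac1n}+\left(\frac{|K_0||K_1|}{|K_0\cap K_1|}\right)^{\frac1n}
\]
for such bodies.

The difficulty in passing from convex bodies to couplings is that the marginals must be matched exactly. By duality, this amounts to a functional inequality for Kantorovich potentials that are merely continuous, so inequalities for convex bodies or log-concave functions do not apply directly. We prove the functional inequality by minimising its deficit over translations and quadratic perturbations of the given functions. A small change in the exponents makes this finite-dimensional problem coercive. At a minimiser, the second-order conditions and a matrix estimate from \cite{LLSY} force $A$ to be almost affine, and then the usual entropic Brunn--Minkowski inequality finishes the proof.

The matrix estimate (Theorem \ref{thm:matrix} below) is quoted from the preprint \cite{LLSY}, and it is the only non-classical result we use. The scheme of combining it with a variational argument is also due to those authors, who apply it to extremisers among log-concave functions. What we add is a version of the argument that needs no convexity of the potentials and treats many values of $t$ at once.

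For sets, Theorem \ref{thm:main} gives the following.

\begin{cor}\label{cor:sets}
Let $\nu$ be even. Then \eqref{eq:dimBM} holds whenever $K_1$ is an origin-symmetric convex body and $K_0$ is a compact set with $\nu(K_0)\ge\nu(K_1)$.
\end{cor}

There is also a functional form. For $a,b>0$, write $M_p^t(a,b)=((1-t)a^p+tb^p)^{1/p}$ and $M_\infty^t(a,b)=\max\{a,b\}$. A function $g\ge0$ is \emph{even unimodal} if the sets $\{g>b\}$, $b>0$, are convex and origin-symmetric.

\begin{thm}\label{thm:bbl}
Let $\nu$ be even, $p\in(0,\infty]$, and $t\in(0,1)$. Let $f,g,u$ be non-negative Borel functions such that $g$ is even unimodal, $0<\int g\dd\nu\le\int f\dd\nu<\infty$, and
\[
u((1-t)x+ty)\ge M_p^t(f(x),g(y))\qquad\text{whenever }f(x)g(y)>0.
\]
Then, with $\frac{p}{1+np}$ read as $\frac1n$ when $p=\infty$,
\[
\int u\dd\nu\ge M^t_{\frac{p}{1+np}}\left(\int f\dd\nu,\int g\dd\nu\right).
\]
\end{thm}

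\subsection{Related work}
Aishwarya and Rotem \cite{AR} proved \eqref{eq:ent} with the smaller exponent $\frac{\beta-1}{\beta n}$ for $\beta$-homogeneous potentials and radially decreasing densities. Han and Zhu \cite{HZ} established the Poincar\'e inequality along Wasserstein geodesics between strongly log-concave measures. Together with \cite{AR}, this shows that the optimal coupling can be used in the theorem of Aishwarya and Li. They also obtained a Gaussian inequality for convex sets with a barycentre correction, which Ammari \cite{Amm} extended to several measurable sets whose Minkowski combination is convex. As far as we know, \eqref{eq:ent} was open for general even $\nu$, and Theorem \ref{thm:main} and Corollary \ref{cor:sets} are new even for $\nu=\gamma$.

Malliaris, Melbourne, Roberto, and Roysdon \cite{MMRR} derive from \eqref{eq:dimBM} a Borell--Brascamp--Lieb inequality for $p\ge-1/n$ when both $f$ and $g$ are even unimodal. In Theorem \ref{thm:bbl}, $p$ is positive but $f$ has no shape constraint. The duality between entropy inequalities for couplings and functional inequalities is familiar from the forward-reverse Brascamp--Lieb theory; see Courtade and Liu \cite{CL}.

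Our coupling is obtained by compactness and is not explicit. We do not claim that it is the optimal coupling, and we do not recover the trigonometric refinement of \eqref{eq:ent} proved in \cite{AL} for $\gamma$.

\subsection{Organisation of the paper}
Section \ref{sec:prelim} collects facts about entropy, states the matrix estimate, and proves two lemmas. Section \ref{sec:proofs} starts with the dual form of Theorem \ref{thm:leb} and deduces the other results from it.

\section{Preliminaries}\label{sec:prelim}

For a real symmetric matrix $S$ and $v\in\mathbb C^n$, we write $S[v]=v^*Sv$. The letter $S$ also denotes the function $x\mapsto S[x]$ on $\R^n$. Integrals without a specified measure are Lebesgue integrals.

We use three standard facts about entropy, with $h(X)=-\infty$ if $X$ has no density. First, $h(X)\le\E H(X)+\log\int e^{-H}$ whenever the right-hand side is finite. If $X$ takes values in a closed ball $\Omega$, the Donsker--Varadhan formula gives
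\begin{equation}\label{eq:DV}
h(X)=\inf_{H\in C(\Omega)}\left[\E H(X)+\log\int_\Omega e^{-H}\right].
\end{equation}
Second, $h$ is upper semicontinuous along sequences that converge in distribution and are uniformly integrable. Indeed, up to a constant, $\E|X|-h(X)$ is the relative entropy with respect to the probability measure proportional to $e^{-|x|}\dd x$. Third, if $Y_0,Y_1$ have finite entropies and second moments, their optimal coupling for the quadratic cost satisfies
\begin{equation}\label{eq:mccann}
h(Y_t)\ge(1-s)h(Y_0)+sh(Y_1)-n\,d(s\Vert t)\qquad\text{for all }s,t\in(0,1).
\end{equation}
This is McCann's displacement concavity of $h$ \cite{McC}, applied at time $s$ to the optimally coupled vectors $\frac{1-t}{1-s}Y_0$ and $\frac tsY_1$.

Let $\cF$ be the class of continuous functions on $\R^n$ that differ by a bounded function from a polynomial of degree two with positive definite quadratic part. Following \cite[Section 2]{LLSY}, for $\varphi\in\cF$ we set
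\[
\cL(\varphi)=\min_{\xi\in\R^n}\log\int e^{\langle\xi,x\rangle-\varphi(x)}\dd x.
\]
The function being minimised is smooth, strictly convex, and coercive. At the minimising $\xi$, the probability density proportional to $e^{\langle\xi,x\rangle-\varphi(x)}$ has mean zero. Let $Y_\varphi$ be a random vector with this density and $\Sigma_\varphi$ its covariance matrix. Then
\begin{equation}\label{eq:var}
\cL(\varphi)\ge h(X)-\E\varphi(X)\quad\text{for every centred $X$ with }\E|X|^2<\infty,
\end{equation}
with equality for $X=Y_\varphi$. For linear $\ell$, constant $c$, and positive definite $S$, the definition gives
\begin{equation}\label{eq:rules}
\begin{gathered}
\cL(\varphi+\ell+c)=\cL(\varphi)-c,\qquad|\cL(\varphi)-\cL(\psi)|\le\sup|\varphi-\psi|,\\
\cL(S)=\tfrac n2\log\pi-\tfrac12\log\det S.
\end{gathered}
\end{equation}
For smooth convex $A,B\in\cF$ with bounded Hessians, we define the matrix
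\[
N(A,B)=\E\left[\nabla A(Y)\,Y^{\top}\right],\qquad Y=Y_{A+B}.
\]

\begin{lem}\label{lem:deriv}
Let $\varphi\in\cF$, let $S$ be symmetric, and let $a,b\in\R^n$. Let $A,B$ be as above and $N=N(A,B)$. At $\epsilon=0$,
\begin{align}
\frac{\mathrm d}{\mathrm d\epsilon}\cL(\varphi+\epsilon S)&=-\tr(S\Sigma_\varphi),\label{eq:d1}\\
\frac{\mathrm d^2}{\mathrm d\epsilon^2}\cL(\varphi(\cdot+\epsilon a))&=-\Sigma_\varphi^{-1}[a],\label{eq:d2}\\
\frac{\mathrm d^2}{\mathrm d\epsilon^2}\cL\big(A(\cdot+\epsilon a)+B(\cdot+\epsilon b)\big)&\le-\Sigma_{A+B}^{-1}\left[N^\top a+(I-N)^\top b\right].\label{eq:d3}
\end{align}
\end{lem}

\begin{proof}
In each case we differentiate $\min_\xi J(\xi,\epsilon)$, where $J$ is the logarithm of the relevant integral. In the second case, a change of variables gives $J(\xi,\epsilon)=J(\xi,0)-\epsilon\langle\xi,a\rangle$. Gaussian decay of the integrands then shows that $J$ is $C^2$ in all three cases. At the minimiser, $J_{\xi\xi}$ is the covariance matrix $\Sigma>0$. By the implicit function theorem, the minimum has first derivative $J_\epsilon$ and second derivative $J_{\epsilon\epsilon}-\Sigma^{-1}[J_{\xi\epsilon}]$. This gives \eqref{eq:d1} and \eqref{eq:d2}.

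In the third case the integrand is log-concave in $(x,\epsilon)$, so $J_{\epsilon\epsilon}\le0$ by Pr\'ekopa's theorem. Since $Y=Y_{A+B}$ is centred, integration by parts gives $\E[\nabla B(Y)Y^\top]=I-N$, and
\[
J_{\xi\epsilon}=-\E\left[Y\big(\langle\nabla A(Y),a\rangle+\langle\nabla B(Y),b\rangle\big)\right]=-N^\top a-(I-N)^\top b.\qedhere
\]
\end{proof}

\begin{thm}[{Liu, Lu, Sun, and Yang \cite[Theorem 3.1]{LLSY}}]\label{thm:matrix}
Let $A,B$ be smooth convex functions on $\R^n$ with bounded Hessians. Suppose that $W$ has density proportional to $e^{-A-B}$, with $\E W=0$ and $\E[WW^\top]=I$. Then $N=\E[\nabla A(W)W^\top]$ satisfies
\[
\Vert N+N^\top-I\Vert_{\mathrm{HS}}^2\le n.
\]
\end{thm}

We need only the following consequence.

\begin{cor}\label{cor:spec}
Let $A,B\in\cF$ be smooth and convex with bounded Hessians. The real parts $r_1,\dots,r_n$ of the eigenvalues of $N(A,B)$ satisfy $\sum_j(2r_j-1)^2\le n$, or equivalently $\sum_jr_j(1-r_j)\ge0$.
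\end{cor}

\begin{proof}
Absorb the linear term in the density of $Y=Y_{A+B}$ into $B$, and apply Theorem \ref{thm:matrix} to $W=\Sigma^{-1/2}Y$, where $\Sigma=\Sigma_{A+B}$. The matrix in that theorem is then $\widetilde N=\Sigma^{1/2}N(A,B)\Sigma^{-1/2}$. In an orthonormal basis of $\mathbb C^n$ in which $\widetilde N$ is triangular, the diagonal entries of $\widetilde N+\widetilde N^\top-I$ are the numbers $2r_j-1$.
\end{proof}

The next lemma says that $A$ may be treated as affine when the trace of $N(A,B)$ is small.

\begin{lem}\label{lem:flat}
Let $A_j,B_j$ be smooth convex functions with bounded Hessians. Suppose that each of them differs by at most a fixed constant $C$ from some polynomial of degree two with positive definite quadratic part. If $\tr N(A_j,B_j)\to0$, then
\[
\cL(A_j+B_j)+A_j(0)\ge\cL(B_j)-o(1).
\]
\end{lem}

\begin{proof}
The statement is unaffected by subtracting an affine function from $A_j$ and by a linear change of variables. So we may assume that $A_j\ge A_j(0)=0$, and that the quadratic parts of the two polynomials are $P_j$ and $I-P_j$.

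Suppose that $\varphi\in\cF$ is within $2C$ of a polynomial with quadratic part $P$, where $\frac12I\le P\le I$. The density $\rho$ of $Y_\varphi$ is then within a factor $e^{4C}$ of a Gaussian density proportional to $e^{-P[x-x_0]}$. As $Y_\varphi$ is centred, $|x_0|\le\E|Y_\varphi-x_0|\le e^{4C}\sqrt n$. Therefore, for some $c=c(n,C)>0$,
\begin{equation}\label{eq:bounds}
c\,e^{-2|x|^2}\le\rho(x)\le c^{-1}e^{-|x|^2/4}.
\end{equation}

Put $Y=Y_{A_j+B_j}$. By convexity,
\[
0\le\E A_j(Y)\le\E\langle\nabla A_j(Y),Y\rangle=\tr N(A_j,B_j)\to0.
\]
The lower bound in \eqref{eq:bounds} gives $A_j\to0$ in $L^1_{\mathrm{loc}}$. The value of a convex function at the centre of a ball is at most its average over the ball, so $A_j\to0$ pointwise. Next, we have
\[
|A_j(x)+A_j(-x)-2P_j[x]|\le4C.
\]
This shows that $0\le A_j(x)\le2|x|^2+4C$. It also shows that $\limsup_jP_j[x]\le2C$ for every $x$, whence $P_j\to0$ by homogeneity. So \eqref{eq:bounds} applies to $\varphi=B_j$ for large $j$, and dominated convergence gives $\E A_j(Y_{B_j})\to0$. Finally, \eqref{eq:var} yields $\cL(A_j+B_j)\ge\cL(B_j)-\E A_j(Y_{B_j})$.
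\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We begin with the dual form of Theorem \ref{thm:leb}. Let $k$ run over a finite set, let $\lambda_k>0$ with $\sum_k\lambda_k=1$, and let $0<s_k<t_k<1$. Write
\[
\bar s=\sum_k\lambda_ks_k,\qquad\bar t=\sum_k\lambda_kt_k,\qquad\bar d=\sum_k\lambda_kd(s_k\Vert t_k).
\]

\begin{prop}\label{prop:dual}
Let $\kappa>0$. Let $H_k,F,G$ be continuous functions on $\R^n$ such that $H_k-\kappa|x|^2$, $F-2\kappa|x|^2$, and $G-2\kappa|x|^2$ are bounded, and
\begin{equation}\label{eq:adm}
\sum_k\lambda_kH_k((1-t_k)x+t_ky)\le F(x)+G(y)\qquad\text{for all }x,y\in\R^n.
\end{equation}
Let $A,B$ be smooth convex functions such that $A-|x|^2$ and $B-|x|^2$ are constant outside a compact set. Then all bounded centred $X_0,X_1$ with finite entropies satisfy
\begin{multline}\label{eq:dual}
\sum_k\lambda_k\log\int e^{-H_k}+\E F(X_0)+\E G(X_1)\\
\ge(1-\bar s)h(X_0)+\bar sh(X_1)-n\bar d+(\bar t-\bar s)\delta_{A,B}.
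\end{multline}
\end{prop}

\begin{proof}
Fix $0<\theta<\bar t-\bar s$. It suffices to prove \eqref{eq:dual} with $\theta$ in place of the factor $\bar t-\bar s$. For $\eta\in(0,1)$, put
\[
c_0=1-\bar s+\eta,\qquad c_1=\bar s+\theta+\eta.
\]

\emph{Step 1: a finite-dimensional problem.}
Our parameters are vectors $m_0,m_1\in\R^n$ and positive semidefinite matrices $Q_k,R_0,R_1,P_0,P_1$, subject to
\begin{equation}\label{eq:cone}
\sum_k\lambda_kQ_k[(1-t_k)x+t_ky]\le R_0[x]+R_1[y]\qquad\text{for all }x,y\in\R^n.
\end{equation}
They form a closed convex cone. To each choice of parameters we associate the functions
\begin{gather*}
\widehat H_k=H_k(\cdot+(1-t_k)m_0+t_km_1)+Q_k,\\
\widehat F=F(\cdot+m_0)+R_0,\qquad\widehat G=G(\cdot+m_1)+R_1,\\
\widehat A=A(\cdot+m_0)+P_0,\qquad\widehat B=B(\cdot+m_1)+P_1,\\
U_0=(\widehat F+\theta\widehat A)/c_0,\qquad U_1=(\widehat G+\theta\widehat B)/c_1.
\end{gather*}
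All of them lie in $\cF$, and $\widehat H_k,\widehat F,\widehat G$ again satisfy \eqref{eq:adm}. Define
\[
\Phi=\sum_k\lambda_k\cL(\widehat H_k)+\theta\cL(\widehat A+\widehat B)-c_0\cL(U_0)-c_1\cL(U_1).
\]
By the implicit function argument in Lemma \ref{lem:deriv}, $\Phi$ is continuous in the parameters. We claim that it attains its minimum.

Put $T_i=2\kappa I+R_i+\theta(I+P_i)$ for $i=0,1$. By \eqref{eq:rules}, replacing $H_k,F,G,A,B$ by the corresponding multiples of $|x|^2$ changes $\Phi$ by $O(1)$, uniformly in the parameters. Hence
\begin{align*}
\Phi={}&2\kappa|m_0|^2+2\kappa|m_1|^2-\kappa\sum_k\lambda_k|(1-t_k)m_0+t_km_1|^2\\
&+\frac{c_0}2\log\det T_0+\frac{c_1}2\log\det T_1\\
&-\frac12\sum_k\lambda_k\log\det(\kappa I+Q_k)-\frac\theta2\log\det(2I+P_0+P_1)+O(1).
\end{align*}
The first line is at least $\kappa(|m_0|^2+|m_1|^2)$. By \eqref{eq:cone},
\[
\lambda_k(\kappa I+Q_k)[(1-t_k)x+t_ky]\le T_0[x]+T_1[y].
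\]
Minimising the right-hand side with $(1-t_k)x+t_ky$ fixed gives
\begin{equation}\label{eq:parallel}
\lambda_k(\kappa I+Q_k)\le\left((1-t_k)^2T_0^{-1}+t_k^2T_1^{-1}\right)^{-1}\le\frac{(T_0^{-1}+T_1^{-1})^{-1}}{\min\{t_k,1-t_k\}^2}.
\end{equation}
Write $l_i=\log\det T_i$ and $l=\log\det(T_0+T_1)$, so that $l\ge l_0,l_1$. Then \eqref{eq:parallel} gives $\log\det(\kappa I+Q_k)\le l_0+l_1-l+O(1)$. Also $\log\det(2I+P_0+P_1)\le l+O(1)$. Altogether,
\begin{align*}
2\Phi\ge{}&2\kappa(|m_0|^2+|m_1|^2)+\eta(l_0+l_1)\\
&+\bar s(l-l_0)+(1-\bar s-\theta)(l-l_1)-O(1),
\end{align*}
and the two terms containing $l$ are non-negative. Since $T_i\ge2\kappa I$, on a sublevel set of $\Phi$ the $m_i$ and $T_i$ are bounded. Then so are the $R_i$, the $P_i$ and, by \eqref{eq:parallel}, the $Q_k$. This proves the claim.

From now on the parameters are those of a minimiser, which depends on $\eta$. We write
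\[
\Gamma_k=\Sigma_{\widehat H_k},\qquad\Sigma=\Sigma_{\widehat A+\widehat B},\qquad\Sigma_i=\Sigma_{U_i},\qquad N=N(\widehat A,\widehat B).
\]

\emph{Step 2: optimality conditions.}
Let $S$ be positive semidefinite. Adding $\epsilon S$ to $P_i$ with $\epsilon>0$ cannot decrease $\Phi$, so \eqref{eq:d1} gives $\theta\tr(S\Sigma_i)-\theta\tr(S\Sigma)\ge0$. Thus
\begin{equation}\label{eq:first1}
\Sigma\le\Sigma_0,\qquad\Sigma\le\Sigma_1.
\end{equation}
Next, fix $k$ and $q\in(0,1)$, and add $\frac{\epsilon}{\lambda_k}S$, $\frac{\epsilon(1-t_k)^2}{1-q}S$, and $\frac{\epsilon t_k^2}{q}S$ to $Q_k$, $R_0$, and $R_1$, respectively. This preserves \eqref{eq:cone}, by convexity of $x\mapsto S[x]$. In the same way we obtain
\begin{equation}\label{eq:first2}
\Gamma_k\le\frac{(1-t_k)^2}{1-q}\Sigma_0+\frac{t_k^2}q\Sigma_1.
\end{equation}

Now replace $(m_0,m_1)$ by $(m_0+a,m_1+b)$, and put $w_k=(1-t_k)a+t_kb$. Then $\widehat H_k$ is replaced by $\widehat H_k(\cdot+w_k)-Q_k[w_k]$ plus a linear function, and similarly for the other functions. By \eqref{eq:rules}, the terms $P_0[a]$ and $P_1[b]$ cancel, and the new value of $\Phi$ is
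\[
\Psi(a,b)+\sum_k\lambda_kQ_k[w_k]-R_0[a]-R_1[b],
\]
where
\begin{align*}
\Psi(a,b)={}&\sum_k\lambda_k\cL(\widehat H_k(\cdot+w_k))+\theta\cL\big(\widehat A(\cdot+a)+\widehat B(\cdot+b)\big)\\
&-c_0\cL(U_0(\cdot+a))-c_1\cL(U_1(\cdot+b)).
\end{align*}
By \eqref{eq:cone} and minimality, $\Psi(a,b)\ge\Psi(0,0)$. So \eqref{eq:d2} and \eqref{eq:d3} give
\begin{equation}\label{eq:second}
\sum_k\lambda_k\Gamma_k^{-1}[w_k]+\theta\,\Sigma^{-1}\left[N^\top a+(I-N)^\top b\right]\le c_0\Sigma_0^{-1}[a]+c_1\Sigma_1^{-1}[b].
\end{equation}
All matrices here are real. Adding the inequalities for the real and imaginary parts extends \eqref{eq:second} to $a,b\in\mathbb C^n$.

\emph{Step 3: testing on an eigenvector.}
Let $Nv=\zeta v$ with $v\in\mathbb C^n$ and $\Sigma[v]=1$. Put
\[
r=\operatorname{Re}\zeta,\qquad\sigma_i=\Sigma_i[v]^{1/2},\qquad q_k=\frac{t_k\sigma_1}{(1-t_k)\sigma_0+t_k\sigma_1}.
\]
By \eqref{eq:first1}, $\sigma_0,\sigma_1\ge1$. By \eqref{eq:first2} with $q=q_k$, we have $\Gamma_k[v]\le((1-t_k)\sigma_0+t_k\sigma_1)^2$.

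For $\alpha,\beta\in\R$, take $a=\alpha\Sigma_0v/\sigma_0$ and $b=\beta\Sigma_1v/\sigma_1$. Then $\Sigma_0^{-1}[a]=\alpha^2$, $\Sigma_1^{-1}[b]=\beta^2$, and
\begin{align*}
v^*w_k&=(1-t_k)\sigma_0\alpha+t_k\sigma_1\beta,\\
v^*\left(N^\top a+(I-N)^\top b\right)&=\bar\zeta\sigma_0\alpha+(1-\bar\zeta)\sigma_1\beta.
\end{align*}
Apply the Cauchy--Schwarz inequality $S^{-1}[w]\ge(\operatorname{Re}v^*w)^2/S[v]$ to each term on the left of \eqref{eq:second}. For all real $\alpha,\beta$ we obtain
\begin{equation}\label{eq:scalar}
\sum_k\lambda_k\big((1-q_k)\alpha+q_k\beta\big)^2+\theta\big(r\sigma_0\alpha+(1-r)\sigma_1\beta\big)^2\le c_0\alpha^2+c_1\beta^2.
\end{equation}

\emph{Step 4: the trace of $N$ tends to zero.}
By Corollary \ref{cor:spec}, the real parts $r_1,\dots,r_n$ of the eigenvalues of $N$ are bounded uniformly in $\eta$. Let $\eta\to0$ along a sequence on which all of them converge. We claim that no limit lies in $(0,1]$.

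Suppose that one does, and consider \eqref{eq:scalar} for the corresponding eigenvalues. The choice $(\alpha,\beta)=(1,0)$ shows that $\sigma_0$ stays bounded. The choice $(0,1)$ gives $\sum_k\lambda_kq_k^2\le c_1$, and $c_1\to\bar s+\theta<1$. So $\sigma_1$ stays bounded too, since otherwise every $q_k$ would tend to $1$ along a subsequence. Passing to a subsequence and taking limits, we obtain \eqref{eq:scalar} with
\[
r\in(0,1],\qquad\sigma_0,\sigma_1\in[1,\infty),\qquad c_0=1-\bar s,\qquad c_1=\bar s+\theta.
\]
At $\alpha=\beta=1$ it reads $1+\theta(r\sigma_0+(1-r)\sigma_1)^2\le1+\theta$. Hence $r\sigma_0+(1-r)\sigma_1=1$, and equality holds at this point. Since $r>0$, we get $\sigma_0=1\le\sigma_1$, so $q_k\ge t_k$ for every $k$. The two sides of \eqref{eq:scalar} must have the same derivative in $\beta$ at $(1,1)$, which gives
\[
\bar s+\theta=\sum_k\lambda_kq_k+\theta(1-r)\sigma_1\ge\bar t.
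\]
This contradicts the choice of $\theta$ and proves the claim.

So each limit $r_j$ satisfies $r_j(1-r_j)\le0$, with equality only if $r_j=0$. By Corollary \ref{cor:spec}, all limits are zero. Thus $\tr N\to0$.

\emph{Step 5: the minimum value.}
Let $Y_i=Y_{U_i}$ for $i=0,1$. By the equality case of \eqref{eq:var},
\begin{align*}
\min\Phi={}&\Big[\sum_k\lambda_k\cL(\widehat H_k)+\E\widehat F(Y_0)+\E\widehat G(Y_1)-(1-\bar s)h(Y_0)-\bar sh(Y_1)\Big]\\
&+\theta\Big[\cL(\widehat A+\widehat B)+\E\widehat A(Y_0)+\E\widehat B(Y_1)-h(Y_1)\Big]\\
&-\eta\big(h(Y_0)+h(Y_1)\big).
\end{align*}
Couple $Y_0$ and $Y_1$ optimally. Each $Y_{t_k}$ is centred, so $\cL(\widehat H_k)\ge h(Y_{t_k})-\E\widehat H_k(Y_{t_k})$. By \eqref{eq:adm} for $\widehat H_k,\widehat F,\widehat G$ and by \eqref{eq:mccann}, the first bracket is at least $-n\bar d$.

By Jensen's inequality and \eqref{eq:var}, the second bracket is at least $\cL(\widehat A+\widehat B)+\widehat A(0)-\cL(\widehat B)$. The functions $\widehat A$ and $\widehat B$ stay within a fixed distance of $|x+m_0|^2+P_0[x]$ and $|x+m_1|^2+P_1[x]$. So Step 4 and Lemma \ref{lem:flat} show that this bracket is at least $-o(1)$.

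Finally, $U_i$ stays within a fixed distance of a polynomial with quadratic part $T_i/c_i\ge\kappa I$. The density of $Y_i$ is therefore at most a fixed multiple of a Gaussian density with covariance at most $(2\kappa)^{-1}I$. So $\Sigma_i$ is bounded, and $h(Y_i)$ is bounded above, uniformly in $\eta$. We conclude that $\min\Phi\ge-n\bar d-o(1)$ along our sequence.

On the other hand, $\min\Phi$ is at most the value of $\Phi$ when all parameters vanish. In that value, use $\cL(\varphi)\le\log\int e^{-\varphi}$ for the terms with a positive sign, and \eqref{eq:var} with $X_0$ and $X_1$ for the other two. This gives
\begin{align*}
\min\Phi\le{}&\sum_k\lambda_k\log\int e^{-H_k}+\E F(X_0)+\E G(X_1)\\
&-(1-\bar s)h(X_0)-\bar sh(X_1)-\theta\delta_{A,B}-\eta\big(h(X_0)+h(X_1)\big).
\end{align*}
Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leb}]
By continuity in $s$, it is enough to consider $0<s<t<1$.

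\emph{Step 1: bounded vectors.}
Suppose that $X_0,X_1$ take values in $\Omega=\{|x|\le\varrho\}$. Fix Lipschitz convex $A,B$ with $\int e^{-A-B}<\infty$. We find a coupling that satisfies \eqref{eq:leb} with $\delta_{A,B}$ in place of $\delta$.

The set $\Pi$ of couplings is convex and weakly compact. For $0<s<t<1$ and $H\in C(\Omega)$, consider the continuous affine function
\begin{align*}
\ell_{s,t,H}(\pi)={}&\int H((1-t)x+ty)\dd\pi(x,y)+\log\int_\Omega e^{-H}\\
&-(1-s)h(X_0)-sh(X_1)+n\,d(s\Vert t)-(t-s)\delta_{A,B}
\end{align*}
on $\Pi$. By \eqref{eq:DV}, we need a $\pi$ at which all these functions are non-negative.

Suppose there is none. By compactness, there is none already for finitely many of them, say $\ell_k=\ell_{s_k,t_k,H_k}$. The image of $\Pi$ under $(\ell_k)_k$ is then a compact convex set disjoint from the non-negative orthant. Separating the two gives weights $\lambda_k\ge0$ with sum $1$ and $\max_\Pi\sum_k\lambda_k\ell_k<0$. We discard the indices with $\lambda_k=0$. Apply Kantorovich duality \cite[Theorem 1.3]{Vil} to the continuous function $\sum_k\lambda_kH_k((1-t_k)x+t_ky)$ on $\Omega\times\Omega$. It yields $F,G\in C(\Omega)$ that satisfy \eqref{eq:adm} on $\Omega\times\Omega$ and
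\begin{multline}\label{eq:violate}
\sum_k\lambda_k\log\int_\Omega e^{-H_k}+\E F(X_0)+\E G(X_1)\\
<(1-\bar s)h(X_0)+\bar sh(X_1)-n\bar d+(\bar t-\bar s)\delta_{A,B}.
\end{multline}

We modify these functions to fit Proposition \ref{prop:dual}. Extend $H_k,F,G$ to bounded continuous functions on $\R^n$. Let $\epsilon>0$ and $\chi(x)=\max\{|x|^2-\varrho^2,0\}$. The left-hand side of \eqref{eq:adm} minus the right-hand side is bounded, and it is less than $\epsilon$ on a neighbourhood of $\Omega\times\Omega$. For all large $\kappa$ it is therefore at most $\epsilon+\kappa\chi(x)+\kappa\chi(y)$ everywhere. As $\chi$ is convex and non-negative, the functions
\[
H_k+\kappa\chi,\qquad F+\epsilon+2\kappa\chi,\qquad G+2\kappa\chi
\]
satisfy the hypotheses of the proposition. Moreover, $\int e^{-H_k-\kappa\chi}\to\int_\Omega e^{-H_k}$ as $\kappa\to\infty$.

For large $C$, the convex function $\max\{A,|x|^2-C\}$ equals $A$ near $\Omega$ and equals $|x|^2-C$ outside a compact set. Convolve it with an even smooth probability density of small support. The result $A'$ is as required in the proposition, with $A'\ge A$ on $\R^n$ and $A'\le A+\epsilon$ on $\Omega$. Construct $B'$ in the same way, so that $\delta_{A',B'}\ge\delta_{A,B}-2\epsilon$. For small $\epsilon$ and large $\kappa$, Proposition \ref{prop:dual} applied to the modified functions contradicts \eqref{eq:violate}.

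\emph{Step 2: general vectors.}
Keep $A,B$ as in Step 1. Let $X_i^j$ be obtained by conditioning $X_i$ on $\{|X_i|\le j\}$ and subtracting the mean. These vectors are uniformly integrable and converge in distribution to $X_i$. Also $h(X_i^j)\to h(X_i)$, by dominated convergence. Hence the value of $\delta_{A,B}$ for $X_0^j,X_1^j$ converges to its value for $X_0,X_1$. The couplings given by Step 1 are tight, so a subsequence converges to a coupling of $X_0$ and $X_1$. Along it, $h(X_t)\ge\limsup_jh(X_t^j)$ for every $t$. So the limit satisfies \eqref{eq:leb} with $\delta_{A,B}$ in place of $\delta$.

\emph{Step 3: the supremum over $A$ and $B$.}
We check that $\delta$ is already the supremum over Lipschitz pairs. Let $A,B$ be any pair as in the theorem. After a change on a null set they are lower semicontinuous. For large $j$, the functions $A_j(x)=\inf_y(A(y)+j|x-y|)$ are convex and Lipschitz, and they increase to $A$. Define $B_j$ likewise.

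Since $0<\int e^{-A-B}<\infty$, there are a point $x_0$ and a sphere centred at $x_0$ on which $A+B>(A+B)(x_0)+1$. By compactness, $A_j+B_j>(A+B)(x_0)+1$ on this sphere for large $j$, and then convexity makes $e^{-A_j-B_j}$ integrable. Thus $\int e^{-A_j-B_j}\to\int e^{-A-B}$, and $\liminf_j\delta_{A_j,B_j}\ge\delta_{A,B}$.

Now take Lipschitz pairs with $\delta_{A,B}\to\delta$, and pass to a limit of the corresponding couplings as in Step 2. The limit satisfies \eqref{eq:leb}. In particular $\delta<\infty$, because $h(X_t)<\infty$. The choice $A=B=|\cdot|$ shows that $\delta>-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be the balanced log-concave density of $X_1$. The vector $X_1$ is log-concave and $\log f$ is bounded above by an affine function, so $D(X_1\Vert\nu)=\E\log f(X_1)$ is finite. We have $V(x)\ge c|x|-C$ for some $c,C>0$, and the Donsker--Varadhan inequality gives
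\[
\tfrac12\E V(X_i)\le D(X_i\Vert\nu)+\log\int e^{-V/2}<\infty.
\]
Hence the means $b_i=\E X_i$ exist, and $h(X_i)=\E V(X_i)-D(X_i\Vert\nu)$ is finite.

Apply Theorem \ref{thm:leb} to $X_0-b_0$ and $X_1-b_1$, and consider
\[
A=V(\cdot+b_0),\qquad B=-\log f(\cdot+b_1).
\]
The mean of an absolutely continuous distribution is interior to every convex set of full measure. So $A$ and $B$ are finite near the origin, and
\[
0<\int e^{-A-B}=\int f(x+b_1-b_0)\dd\nu(x)\le1,
\]
where the last inequality holds because $f$ is balanced. Consequently,
\[
\delta\ge h(X_1)-\E V(X_0)+D(X_1\Vert\nu)=\E V(X_1)-\E V(X_0).
\]
Differential entropy is invariant under translations, so \eqref{eq:leb} gives
\[
h(X_t)\ge(1-s)h(X_0)+sh(X_1)-n\,d(s\Vert t)+(t-s)\big(\E V(X_1)-\E V(X_0)\big).
\]
Subtracting this from $\E V(X_t)=(1-t)\E V(X_0)+t\E V(X_1)-\Delta_t$ yields \eqref{eq:linear}. The last assertion follows from \eqref{eq:binary} with $a=-\frac1nD(X_0\Vert\nu)$ and $b=-\frac1nD(X_1\Vert\nu)$.
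\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
If the distributions coincide, take $X_0=X_1$, which gives equality. Otherwise, we may exchange the two vectors and assume that $D(X_0\Vert\nu)\le D(X_1\Vert\nu)$. Both densities are balanced, so Theorem \ref{thm:main} applies. As $X_0\ne X_1$ with positive probability, strict convexity of $V$ gives $\Delta_t>0$ for $t\in(0,1)$, and then \eqref{eq:ent} is strict.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sets} and Theorem \ref{thm:bbl}]
Let $t\in(0,1)$. Let $E,K$ be Borel sets of positive $\nu$-measure, with $K$ convex and origin-symmetric, and let $L\supseteq(1-t)E+tK$ be Borel. Apply Theorem \ref{thm:main} with $X_0,X_1$ distributed according to $\nu_E,\nu_K$. Since $X_t\in L$ almost surely,
\begin{equation}\label{eq:sets}
\nu(L)\ge e^{-n\,d(s\Vert t)}\nu(E)^{1-s}\nu(K)^s\qquad\text{for all }s\in(0,t].
\end{equation}
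This also holds trivially if $E$ or $K$ has measure zero. The corollary follows from \eqref{eq:sets} and \eqref{eq:binary}.

For the theorem, fix $s\in(0,t]$ and write $d=d(s\Vert t)$. By \eqref{eq:binary}, $M_p^t(a,b)\ge e^{-d/p}a^{1-s}b^s$ for $a,b>0$. For $y\in\R$ define
\[
\phi(y)=e^y\nu(f>e^y),\qquad\psi(y)=e^y\nu(g>e^y),\qquad\omega(y)=e^y\nu(u>e^{y-d/p}).
\]
Inequality \eqref{eq:sets}, applied to these superlevel sets, gives
\[
\omega((1-s)y_0+sy_1)\ge e^{-nd}\phi(y_0)^{1-s}\psi(y_1)^s\qquad\text{for all }y_0,y_1\in\R.
\]
The integrals of $\phi$, $\psi$, and $\omega$ over $\R$ are $\int f\dd\nu$, $\int g\dd\nu$, and $e^{d/p}\int u\dd\nu$. By the one-dimensional Pr\'ekopa--Leindler inequality,
\[
\log\int u\dd\nu\ge(1-s)\log\int f\dd\nu+s\log\int g\dd\nu-\Big(n+\frac1p\Big)d(s\Vert t).
\]
Divide by $n+\frac1p$ and maximise over $s$ using \eqref{eq:binary}. The maximiser lies in $(0,t]$ because $\int g\dd\nu\le\int f\dd\nu$, and the maximum is the asserted bound.
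\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} G. Aishwarya and D. Li, \emph{Entropic and functional forms of the dimensional Brunn--Minkowski inequality in Gauss space}, arXiv:2504.03114.

\bibitem{AR} G. Aishwarya and L. Rotem, \emph{New Brunn--Minkowski and functional inequalities via convexity of entropy}, arXiv:2311.05446.

\bibitem{Amm} B. Ammari, \emph{Sharp Gaussian Brunn--Minkowski inequalities}, arXiv:2611.22749.

\bibitem{CR} D. Cordero-Erausquin and L. Rotem, \emph{Improved log-concavity for rotationally invariant measures of symmetric convex sets}, Ann. Probab. \textbf{51} (2023).

\bibitem{CL} T. A. Courtade and J. Liu, \emph{Euclidean forward-reverse Brascamp--Lieb inequalities: finiteness, structure, and extremals}, J. Geom. Anal. \textbf{31} (2021).

\bibitem{Dar} S. Dar, \emph{A Brunn--Minkowski-type inequality}, Geom. Dedicata \textbf{77} (1999).

\bibitem{EM} A. Eskenazis and G. Moschidis, \emph{The dimensional Brunn--Minkowski inequality in Gauss space}, J. Funct. Anal. \textbf{280} (2021).

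\bibitem{GZ} R. J. Gardner and A. Zvavitch, \emph{Gaussian Brunn--Minkowski inequalities}, Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem{HZ} B.-X. Han and Z.-N. Zhu, \emph{Sharp Poincar\'e interpolation along Wasserstein geodesics}, arXiv:2607.10769.

\bibitem{LLSY} Y. Liu, X. Lu, Q. Sun, and K. Yang, \emph{A proof of Dar's conjecture}, arXiv:2612.29265.

\bibitem{LMNZ} G. Livshyts, A. Marsiglietti, P. Nayar, and A. Zvavitch, \emph{On the Brunn--Minkowski inequality for general measures with applications to new isoperimetric-type inequalities}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem{MMRR} A. Malliaris, J. Melbourne, C. Roberto, and M. Roysdon, \emph{Functional liftings of restricted geometric inequalities}, preprint (2025).

\bibitem{McC} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997).

\bibitem{OAI} OpenAI, \emph{The logarithmic Brunn--Minkowski conjecture}, preprint (September 2026), \texttt{github.com/openai/math}.

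\bibitem{Pre} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973).

\bibitem{Vil} C. Villani, \emph{Topics in optimal transportation}, Graduate Studies in Mathematics, vol.~58, American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
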